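\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A.S. convergence to a travelling wave for infinite colour P\'olya urns with selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random walk P\'olya urns in which balls of larger colour are more likely to be drawn. For light-tailed steps we prove that the urn, recentred by $v\log n-\frac{3}{2\theta}\log\log n$, converges almost surely to a randomly shifted travelling wave. This determines up to $O(1)$ the lengths of the shortest and longest paths to the root in random recursive directed acyclic graphs. For regularly varying steps the urn has a polynomial scale and a random limit in law. The proofs compare the urn with a nonlinear differential equation.
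\end{abstract}

\section{Introduction}
\subsection{Model and motivations}
Let $(\Delta_i)_{i\geq2}$ be independent copies of a real random variable $\Delta$. Let $F:[0,1]\to[0,1]$ be nondecreasing, with $F(0)=0$ and $F(1)=1$. The \emph{random walk urn with selection rule $F$} starts with one ball of colour $X_1=0$. Given $X_1,\dots,X_n$, rank the balls by decreasing colour, breaking ties by index. Independently of $\Delta_{n+1}$, let $U_{n+1}$ be the ball of rank $r$ with probability $F(r/n)-F((r-1)/n)$, and put $X_{n+1}=X_{U_{n+1}}+\Delta_{n+1}$. We study
\[ \mu_n:=\sum_{i=1}^n\delta_{X_i}\qquad\text{and}\qquad u_n(x):=\frac1n\mu_n\big((x,\infty)\big). \]

For $F(u)=u$ there is no selection, and this is the urn of Bandyopadhyay and Thacker \cite{BT} and Mailler and Marckert \cite{MM}, in its single ball version. It spreads like a random walk at time $\log n$. Almost sure (a.s.) convergence was proved in \cite{MM} with exponential moments, by Janson \cite{Janson} with a second moment, and by Blanc-Renaudie \cite{BR} in the stable regime. The last proof shows that the urn follows a linear differential equation. We ask whether the urn still follows its equation, for all times, when selection makes that equation nonlinear. Throughout we assume that
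\begin{equation}\label{eq:F}
F\text{ is concave},\qquad \kappa:=F'(0)\in(1,\infty),\qquad F(u)=\kappa u+O(u^2)\quad\text{as }u\to0 .
\end{equation}

One example is $F(u)=\min(\kappa u,1)$, where we draw among the best $n/\kappa$ balls. Another is $F(u)=1-(1-u)^k$, where we keep the best of $k\geq2$ uniform draws. With $\Delta=\pm1$, the second urn describes the \emph{random recursive $k$-dag}: the graph on $\N$ in which each vertex $n+1$ sends edges to $k$ independent uniform vertices of $\{1,\dots,n\}$. Indeed, if $D_n^+$ and $D_n^-$ are the lengths of the longest and shortest directed paths from $n$ to $1$, then $X_n=\pm D_n^\pm$.

D'Souza, Krapivsky and Moore \cite{DKM} predicted from rate equations that these lengths are distributed as a travelling wave. Devroye and Janson \cite{DJ} proved that $D_n^-/\log n$ and $\max_{i\leq n}D_i^-/\log n$ converge in probability to the same constant, and Broutin and Fawzi \cite{BF} found the limit of $D_n^+/\log n$. To our knowledge neither the second order term nor tightness was known. The difficulty is that such waves are driven by a tiny fraction of the population, and so are very sensitive to noise. In populations of fixed size, noise even changes their speed (Brunet and Derrida \cite{BD}, B\'erard and Gou\'er\'e \cite{BG}).

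\subsection{Main results and differential equation}
Write $Kf(x):=\E[f(x-\Delta)]$ and $Qf:=K(F\circ f)$. Then
\begin{equation}\label{eq:step}
\proba(X_{n+1}>x\mid X_1,\dots,X_n)=Qu_n(x),
\end{equation}
so in the time scale $t=\log n$ the differential equation of the urn is
\begin{equation}\label{eq:ode}
\partial_t u=Qu-u .
\end{equation}
This is a nonlocal equation of Fisher--KPP type. Let $\psi(\lambda):=\kappa\E[e^{\lambda\Delta}]-1$. Our light tail assumption is that there is $\theta>0$ such that
\begin{equation}\label{eq:theta}
\psi\text{ is finite near }\theta\qquad\text{and}\qquad\theta\psi'(\theta)=\psi(\theta).
\end{equation}
This holds, for instance, if $\proba(\Delta>0)>0$ and $\psi$ is finite on $(0,\infty)$, or if $\Delta<0$ a.s. Up to scaling, the closed group $\G$ generated by the support of $\Delta$ is $\R$ or $\Z$. Put $\gamma:=1$ if $\G=\R$ and $\gamma:=\theta/(e^\theta-1)$ if $\G=\Z$, and let
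\[ v:=\psi'(\theta),\qquad \sigma^2:=\psi''(\theta),\qquad c_0:=\gamma\sqrt{2/\pi}\,\sigma^{-3}. \]

\begin{theorem}\label{thm:wave}
Assume \eqref{eq:F} and \eqref{eq:theta}. There is a deterministic continuous nonincreasing function $w$, with $w(-\infty)=1$ and $w(x)\sim xe^{-\theta x}$ as $x\to\infty$, such that $w(x-vt)$ solves \eqref{eq:ode} and the following holds a.s. The limit
\[ W:=\lim_{n\to\infty}\frac1n\sum_{i=1}^n(X_i-v\log n)\,e^{\theta(X_i-v\log n)} \]
exists in $(0,\infty)$, and
\[ \sup_{x\in\G}\Big|u_n(x)-w\Big(x-v\log n+\frac{3}{2\theta}\log\log n-\frac1\theta\log\frac{c_0W}{\theta}\Big)\Big|\longrightarrow0 . \]
\end{theorem}

So any amount of selection stops the urn from spreading, and all of its randomness ends up in a single shift. The $\log\log n$ term is Bramson's correction \cite{Bramson}, and $W$ resembles the derivative martingale limit of Lalley and Sellke \cite{LS}. Their results concern the law of the maximum of independently branching particles, whereas Theorem~\ref{thm:wave} concerns the empirical measure of one realisation of an interacting system.

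For the $k$-dag we obtain the following. Let $\theta_-<0<\theta_+$ be the two solutions of $k(1-\theta)e^\theta=1$, and let
\[ d_n^\pm:=\frac{\log n}{1-\theta_\pm}-\frac{3}{2\theta_\pm}\log\log n . \]

\begin{theorem}\label{thm:dag}
Let $k\geq2$. There are continuous distribution functions $G^\pm$ such that
\[ \sup_{j\in\Z}\big|\proba(D_n^\pm\leq j)-G^\pm(j-d_n^\pm)\big|\longrightarrow0 . \]
In particular $D_n^\pm-d_n^\pm$ is tight. Moreover, a.s.,
\[ \max_{i\leq n}D_i^-=d_n^-+\frac{\log\log n}{\log k}+O(1). \]
\end{theorem}

For $k=2$ we have $d_n^+\approx4.311\log n-1.953\log\log n$ and $d_n^-\approx0.373\log n+0.894\log\log n$.

Heavy tails behave differently. Assume, in place of \eqref{eq:theta}, that for some $\alpha>0$,
\begin{equation}\label{eq:RV}
\proba(\Delta>x)\text{ is regularly varying with index }-\alpha,\qquad\proba(\Delta<-x)=O(\proba(\Delta>x)).
\end{equation}
Choose $a_n$ with $\proba(\Delta>a_n)\sim n^{-(\kappa-1)/\kappa}$. Let $\varphi:[0,\infty)\to[0,1)$ be the increasing function such that $\varphi(s)\sim s$ at $0$ and $t\mapsto\varphi(e^{(\kappa-1)t})$ solves $y'=F(y)-y$. For the best of two draws, $\varphi(s)=s/(1+s)$. Let $(\Gamma_j,Z_j,E_j)_j$ be a Poisson process on $(0,\infty)^3$ of intensity $\mathrm dt\otimes\alpha z^{-\alpha-1}\mathrm dz\otimes e^{-s}\mathrm ds$, and let
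\[ \Sigma(x):=\sum_jE_j\Gamma_j^{-\kappa}\1_{Z_j>x}. \]
This is a $(1/\kappa)$-stable subordinator evaluated at time $x^{-\alpha}$.

\begin{theorem}\label{thm:stable}
Under \eqref{eq:F} and \eqref{eq:RV}, the finite-dimensional distributions of $(u_n(a_nx))_{x>0}$ converge to those of $(\varphi(\Sigma(x)))_{x>0}$.
\end{theorem}

Linearising \eqref{eq:ode}, as in Garnier \cite{Garnier}, would suggest the scale $n^{(\kappa-1)/\alpha+o(1)}$. The true exponent is $\kappa$ times smaller, because the urn has to wait for its first large steps.

\subsection{Main ideas of the proof}
The letters $C,c$ denote positive constants which may change from line to line. Extend $F$ by $1$ on $[1,\infty)$. The operator $Q$ preserves order and commutes with translations. By \eqref{eq:F}, for bounded Borel $f,g\geq0$ and $\lambda\geq1$,
\begin{equation}\label{eq:Q}
Q(f+g)\leq Qf+Qg,\qquad Q(\lambda f)\leq\lambda Qf,\qquad0\leq\kappa Kf-Qf\leq CK(f^2).
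\end{equation}
In particular $Q$ is $\kappa$-Lipschitz for $\|\cdot\|_\infty$. So \eqref{eq:ode} has a unique solution $\Phi_tf$ started from $f$, which is the limit of the Picard iterates of $u(t)=e^{-t}f+\int_0^te^{s-t}Qu(s)\dd s$. By induction on these iterates, $\Phi_t$ preserves order, commutes with translations, preserves $[0,1]$-valued functions, and satisfies
\begin{equation}\label{eq:Phi}
\Phi_t(f+g)\leq\Phi_tf+\Phi_tg,\qquad\Phi_t(\lambda f)\leq\lambda\Phi_tf,\qquad|\Phi_tf-\Phi_tg|\leq\Phi_t|f-g|\leq L_t|f-g| .
\end{equation}
Here $L_t:=e^{t(\kappa K-1)}$ is the linearised flow. Thus $L_tf(x)=e^{(\kappa-1)t}\E[f(x-R_t)]$, where $R$ is a compound Poisson process of rate $\kappa$ with jumps distributed as $\Delta$.

As in \cite{BR}, we cut time into blocks, compare the urn with $\Phi$ on each block, and sum the errors. In the uniform norm this cannot work, since $\Phi_t$ may multiply an error by $e^{(\kappa-1)t}$. Instead we bound each error by a front placed far behind the urn.

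\begin{proposition}\label{prop:error}
Assume \eqref{eq:theta}. There are $\beta>0$ and $\lambda>\theta$ such that, with $h(x):=\min(1,e^{-\lambda x})$, a.s. for all large $n$, all $n\leq N\leq2n$ and all $x\in\R$,
\[ \big|u_N(x)-\Phi_{\log(N/n)}u_n(x)\big|\leq h\big(x-(v-\beta)\log n\big). \]
\end{proposition}

By \eqref{eq:Phi}, the later effect of this error is at most the solution started from the right-hand side. That solution starts $\beta\log n$ behind and never catches up, so the errors are summable uniformly in time.

To use this we need precise information on $\Phi$. A \emph{profile} is a nonzero nonincreasing $f:\R\to[0,1]$ with $f(x)=O(e^{-\lambda x})$ for some $\lambda>\theta$. It is a \emph{$\G$-profile} if $\G=\R$, or if $\G=\Z$ and $f$ is constant on each $[j,j+1)$, $j\in\Z$. Both classes are preserved by $\Phi_t$, and each $u_n$ is a $\G$-profile. Let
\[ \ell(t):=\frac3{2\theta}\log(1+t),\qquad m(t):=vt-\ell(t). \]

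\begin{proposition}\label{prop:ode}
Assume \eqref{eq:theta}, and let $f,g,g'$ be profiles.
\begin{enumerate}
\item[(i)] For some $C=C(f)$ and all $t\geq0$, $\xi\in\R$, we have $\Phi_tf(m(t)+\xi)\leq C(1+\xi_+)e^{-\theta\xi}$.
\item[(ii)] The limit $A(f):=\lim_{t\to\infty}\int ye^{\theta y}\Phi_tf(vt+y)\dd y$ exists in $(0,\infty)$. The functional $A$ is nondecreasing, $A(f(\cdot-b))=e^{\theta b}A(f)$, and $A(\Phi_tf)=e^{\theta vt}A(f)$. If $f\leq g+g'$ then $A(f)\leq A(g)+A(g')$.
\item[(iii)] There is a travelling wave $w$ with the deterministic properties listed in Theorem~\ref{thm:wave} such that, for every $\G$-profile $f$, with $s(f):=\theta^{-1}\log(c_0A(f))$,
\[ \sup_{x\in\G}\big|\Phi_tf(x)-w(x-m(t)-s(f))\big|\longrightarrow0\qquad\text{as }t\to\infty . \]
\end{enumerate}
\end{proposition}

This is the analogue of Bramson's theorem \cite{Bramson}, and several cases are known. For the best of $k$ draws, \eqref{eq:ode} describes the maximum of a branching random walk: see Addario-Berry and Reed \cite{ABR} for tightness, and A\"id\'ekon \cite{Aidekon} and Madaule \cite{Madaule} for convergence in the nonlattice case. See also Graham \cite{Graham} for related equations. We need lattice steps and every concave $F$, so we give a full proof. The barrier argument for (i) is classical. For (iii) we borrow the comparison with the heat equation on a half-line from Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR,NRR}, and apply it in integrated form, in the spirit of Berestycki, Brunet and Derrida \cite{BBD}.

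\section{Proof of Proposition \ref{prop:error}}
We interpolate between the two following lemmas, neither of which uses \eqref{eq:theta}.

\begin{lemma}\label{lem:bulk}
A.s. for all large $n$ and all $n\leq N\leq2n$, we have $\|u_N-\Phi_{\log(N/n)}u_n\|_\infty\leq n^{-1/4}$.
\end{lemma}

\begin{lemma}\label{lem:tail}
Let $\eta>0$ with $\psi(\eta)<\infty$. A.s. there is $C<\infty$ such that $u_n(x)\leq Cn^{\psi(\eta)}e^{-\eta x}$ for all $n$ and $x$.
\end{lemma}

Take $\eta=\theta+2\delta$ and $\lambda=\theta+\delta$ with $\delta>0$ small. Since $\Phi_t\leq L_t$, and $L_t$ multiplies $e^{-\eta x}$ by $e^{\psi(\eta)t}$, both $u_N(x)$ and $\Phi_{\log(N/n)}u_n(x)$ are at most $Cn^{\psi(\eta)}e^{-\eta x}$. By Lemma~\ref{lem:bulk}, their difference is then at most
\[ \big(n^{-1/4}\big)^{\delta/\eta}\big(Cn^{\psi(\eta)}e^{-\eta x}\big)^{\lambda/\eta}\leq Cn^{-\delta/(4\eta)+\lambda(\psi(\eta)/\eta-v)}e^{-\lambda(x-v\log n)} . \]
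By \eqref{eq:theta}, $\psi(\eta)/\eta-v=O(\delta^2)$, so the exponent of $n$ is negative for small $\delta$. The difference is also at most $1$, and Proposition~\ref{prop:error} follows.

\subsection{The bulk: Proof of Lemma \ref{lem:bulk}}
The statement only depends on the law of $(X_n)$. By \eqref{eq:step} we may construct this sequence from independent uniform variables $(V_i)$ on $(0,1)$, in such a way that for all $x$, $X_{i+1}>x$ if and only if $V_i<Qu_i(x)$.

The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} states that
\[ \proba\Big(\sup_{p\in[0,1]}\Big|\sum_{i=n}^{n+l-1}(\1_{V_i<p}-p)\Big|>a\Big)\leq2e^{-2a^2/l}. \]
By the Borel--Cantelli lemma, a.s. this supremum is at most $n^{1/3}\log n$ for all large $n$ and all $l\leq n^{2/3}$. For $n\leq i\leq n+l$ we have $\|Qu_i-Qu_n\|_\infty\leq\kappa l/n$. Hence, uniformly in $x$,
\[ (n+l)u_{n+l}(x)=nu_n(x)+l\,Qu_n(x)+O(n^{1/3}\log n). \]
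Also $\Phi_{\log(1+l/n)}u_n=u_n+\frac ln(Qu_n-u_n)+O(l^2/n^2)$. So
\[ \|u_{n+l}-\Phi_{\log(1+l/n)}u_n\|_\infty=O(n^{-2/3}\log n). \]
We go from $n$ to $N$ in $O(n^{1/3})$ such blocks, and $\Phi_t$ is $2^{\kappa-1}$-Lipschitz for $t\leq\log2$. The total error is therefore $O(n^{-1/3}\log n)$. \qed

\subsection{The tail: Proof of Lemma \ref{lem:tail}}
Let $M_n:=\sum_{i\leq n}e^{\eta X_i}$. By \eqref{eq:step} and \eqref{eq:Q},
\[ \E[e^{\eta X_{n+1}}\mid X_1,\dots,X_n]=\int\eta e^{\eta x}Qu_n(x)\dd x\leq(\psi(\eta)+1)\frac{M_n}{n}. \]
So $M_n/\prod_{i<n}(1+(\psi(\eta)+1)/i)$ is a nonnegative supermartingale, and a.s. $M_n=O(n^{\psi(\eta)+1})$. We conclude with $u_n(x)\leq e^{-\eta x}M_n/n$. \qed

\medskip
We record a variant for later use. Call $U_i$ the parent of the ball $i$, and call the number of strict ancestors of a ball its \emph{depth}. When there are $n$ balls, each one is drawn with probability at most $\kappa/n$. The same argument then gives $\sum_{i\leq n}e^{\mathrm{depth}(i)}=O(n^{e\kappa})$ a.s. Hence a.s., for all large $n$,
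\begin{equation}\label{eq:depth}
\max_{i\leq n}\mathrm{depth}(i)\leq3\kappa\log n .
\end{equation}

\section{Proof of Proposition \ref{prop:ode}}
The measure $\nu(\mathrm da):=\kappa e^{\theta a}\proba(\Delta\in\mathrm da)$ has mass $1+\theta v$, first moment $v$ and second moment $\sigma^2$, and it integrates $e^{c|a|}$ for some $c\in(0,\theta/2)$. Let $S_t+vt$ be a compound Poisson process with L\'evy measure $\nu$. Then $S_t$ is centred with variance $\sigma^2t$, and for Borel $g\geq0$,
\begin{equation}\label{eq:tilt}
e^{(\kappa-1)t}\E[g(R_t-vt)]=\E[e^{-\theta S_t}g(S_t)].
\end{equation}
Fix a profile $f$, and define
\[ z_t(y):=e^{\theta y}\Phi_tf(vt+y),\qquad q_t(y):=e^{\theta y}(\kappa K\Phi_tf-Q\Phi_tf)(vt+y). \]
Variation of constants with respect to $L_t$, together with \eqref{eq:tilt}, gives
\begin{equation}\label{eq:duhamel}
z_{t+r}(y)=\E[z_t(y-S_r)]-\int_0^r\E[q_{t+s}(y-S_{r-s})]\dd s .
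\end{equation}
So $z$ is a density which moves like $S$ and loses mass at rate $q$. By \eqref{eq:Q},
\begin{equation}\label{eq:loss}
0\leq q_t(y)\leq C\int e^{-\theta(y-a)}z_t(y-a)^2\,\nu(\mathrm da).
\end{equation}
Since $\Phi_tf$ is nonincreasing and at most $1$, we also have
\begin{equation}\label{eq:mono}
z_t(y)\leq e^{\theta y},\qquad z_t(y+b)\leq e^{\theta b}z_t(y)\quad\text{for }b\geq0 .
\end{equation}

\subsection{The upper bound: Proof of (i)}
We use the ballot estimate (see e.g. \cite[Lemma A.1]{AS}): for a centred random walk $(Y_n)$ with finite positive variance, there is $C$ such that for all $a,a'\geq0$ and $n\geq1$,
\[ \proba\Big(a+\min_{j\leq n}Y_j\geq0,\ a+Y_n\in[a',a'+1]\Big)\leq C(1+a)(1+a')n^{-3/2}. \]
Let $b\geq0$. We have $z_t(y)\leq e^{-\theta b}$ for $y<-b$, and $z_{t+1}(y)\leq\E[z_t(y-S_1)]$ for all $y$. By induction on $n$,
\[ z_{t+n}(y)\leq e^{-\theta b}+\E\big[z_t(y-S_n)\,;\ y-S_j\geq-b\text{ for }j=0,\dots,n\big]. \]
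By \eqref{eq:mono}, the supremum of $z_t$ on a unit interval is at most $e^{2\theta}$ times its integral on the preceding one. Hence, with $C$ independent of $f$,
\begin{equation}\label{eq:barrier}
z_{t+n}(y)\leq e^{-\theta b}+Cn^{-3/2}\big(1+(y+b)_+\big)\int(1+b+y'_+)z_t(y')\dd y' .
\end{equation}

We apply this twice with $t+n=T\geq2$ and $b=\ell(T)$. By \eqref{eq:duhamel}, $\int(1+y_+)z_t$ is bounded for $t\leq3$. So the choice $n=\lfloor T\rfloor$ gives
\begin{equation}\label{eq:crude}
z_T(y)\leq CT^{-3/2}(\log T)\big(1+(y+\ell(T))_+\big).
\end{equation}
As $S_1$ is centred with exponential tails, $\E[(y+S_1)_+]\leq y_++Ce^{-c|y|}$. So by \eqref{eq:duhamel} and \eqref{eq:crude},
\[ \int y_+z_{T+1}\leq\int y_+z_T+CT^{-3/2}(\log T)^2, \]
and therefore $\sup_T\int y_+z_T<\infty$. Now split $\int z_T$ at $-\ell(T)$ and $\sqrt T$. Using \eqref{eq:mono}, \eqref{eq:crude} and the last bound on the three pieces, we get $\int z_T=O(T^{-1/2}\log T)$.

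For the choice $n=\lfloor T/2\rfloor$, the integral in \eqref{eq:barrier} is thus bounded. This removes the logarithm from \eqref{eq:crude}, and hence from the bound on $\int z_T$:
\begin{equation}\label{eq:sharp}
z_T(\xi-\ell(T))\leq C(1+T)^{-3/2}(1+\xi_+),\qquad\int z_T\leq C(1+T)^{-1/2}.
\end{equation}
These bounds also hold for $T\leq2$ by \eqref{eq:duhamel}. The first one is (i). \qed

\subsection{The amplitude: Proof of (ii)}
By \eqref{eq:loss} and $\Phi_tf\leq1$, for any $t,T\geq0$,
\begin{equation}\label{eq:qbound}
\Phi_tf(vt-\ell(T)+\xi)\leq C_1e^{-3\theta\xi/4}\ \ \forall\xi\quad\Longrightarrow\quad q_t(\xi-\ell(T))\leq\frac{C_2e^{-c|\xi|}}{(1+T)^{3/2}}\ \ \forall\xi,
\end{equation}
where $C_2$ depends on $f$ only through $C_1$. By (i) this applies with $T=t$, so $(1+|y|)q_t(y)$ is integrable in $(t,y)$. We integrate \eqref{eq:duhamel} against $y+b$, using that $S$ is centred and that $\int z_t\to0$. This shows that $A(f)$ exists and that, for every $b\in\R$,
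\begin{equation}\label{eq:A}
A(f)=\int(y+b)z_0(y)\dd y-\int_0^\infty\!\!\int(y+b)q_t(y)\dd y\dd t .
\end{equation}
By \eqref{eq:mono} and \eqref{eq:sharp}, $\int y_-z_t\to0$, so $A(f)=\lim\int y_+z_t$. The monotonicity and subadditivity of $A$ then follow from those of $\Phi_t$. The two identities follow from a change of variable and $\int z_t\to0$.

It remains to prove $A(f)>0$. By monotonicity and translation, it is enough to treat $f=\eps\1_{(-\infty,0)}$ for small $\eps$. The constants below do not depend on $\eps$. We have $z_t\leq\eps$ by \eqref{eq:duhamel}. With $\delta:=c/(2\theta)\in(0,1)$ it follows that
\[ e^{-\theta y}z_t(y)\leq\min(1,\eps e^{-\theta y})\leq\eps^\delta e^{-cy/2}. \]
Next, apply \eqref{eq:barrier} from a time in $[0,1)$, with barrier $b_t:=\ell(t)+\theta^{-1}\log(1/\eps)$. This gives, for all $t\geq0$,
\[ z_t(y)\leq C\eps(1+t)^{-3/2}(1+b_t)^2(1+y_+). \]
Finally $\int(y+a+2/\theta)_+\,\nu(\mathrm da)\leq C(y_++e^{-c|y|})$. Inserting these three bounds in \eqref{eq:loss},
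\[ \int_0^\infty\!\!\int(y+2/\theta)_+\,q_t(y)\dd y\dd t\leq C\eps^{1+\delta}\log^2(1/\eps). \]
Since $\int(y+2/\theta)z_0=\eps/\theta^2$, formula \eqref{eq:A} gives $A(f)>0$ for small $\eps$. \qed

\subsection{The wave: Proof of (iii)}
We first find the asymptotics of $\Phi_Tf$ ahead of the front.

\begin{lemma}\label{lem:edge}
Let $f$ be a $\G$-profile and $\eps\in(0,1)$. There is $Y_0$ such that for every $Y_1>Y_0$, all large $T$, and all $Y\in[Y_0,Y_1]$ with $m(T)+Y\in\G$,
\[ \big|e^{\theta Y}\Phi_Tf(m(T)+Y)-c_0A(f)Y\big|\leq\eps Y . \]
\end{lemma}

\begin{proof}
Fix $r\in\N$ and let $Y\geq1$. The constants in this proof do not depend on $r$, $Y$, $T$ or $\eps$. The terms $o(\cdot)$ are for $T\to\infty$, uniformly for bounded $Y$. Let $g_\rho$ be the centred Gaussian density of variance $\sigma^2\rho$, and let
\[ H_\rho(\xi):=g_\rho(\xi-Y)-g_\rho(\xi+Y),\qquad I(t):=\int z_t(\xi-\ell(T))H_{T-t}(\xi)\dd\xi . \]
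We write $I(t)$ as an integral in the variable $x=vt-\ell(T)+\xi$ and differentiate using \eqref{eq:ode}. As $\partial_\rho H_\rho=\frac{\sigma^2}2H_\rho''$, we get
\begin{equation}\label{eq:Iprime}
I'(t)=\int z_t(\xi-\ell(T))J_{T-t}(\xi)\dd\xi-\int q_t(\xi-\ell(T))H_{T-t}(\xi)\dd\xi,
\end{equation}
where
\[ J_\rho(\xi):=\int\Big(H_\rho(\xi+a)-H_\rho(\xi)-aH_\rho'(\xi)-\frac{a^2}2H_\rho''(\xi)\Big)\nu(\mathrm da). \]
The function $H_\rho$ is odd, and equals $-\int_{-Y}^Yg_\rho'(\cdot+s)\dd s$. So for $\rho\geq1$,
\[ |H_\rho(\xi)|\leq CY|\xi|\rho^{-3/2},\qquad\|H_\rho'''\|_\infty\leq CY\rho^{-5/2},\qquad\int(1+|\xi|)|H_\rho'''(\xi)|\dd\xi\leq CY\rho^{-3/2}. \]
(For the last bound when $\rho\leq Y^2$, treat the two Gaussians separately.) By Taylor's formula, the last two bounds also hold with $J_\rho$ in place of $H_\rho'''$. We will also use the Green function identity $\int_0^\infty|H_\rho(\xi)|\dd\rho=2\sigma^{-2}\min(|\xi|,Y)$.

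We now follow $I$ from time $\sqrt T$ to time $T-r$. For $\rho=T-\sqrt T$ we have
\[ H_\rho(\xi)=H_\rho'(0)\xi+O(Y|\xi|^3T^{-5/2}),\qquad T^{3/2}H_\rho'(0)=\sqrt{2/\pi}\,\sigma^{-3}Y+o(1). \]
Moreover $\int|y|^3z_{\sqrt T}=O(T^{3/4})$ by \eqref{eq:duhamel}, and $\ell(T)^3\int z_{\sqrt T}\to0$ by \eqref{eq:sharp}. Hence
\[ T^{3/2}I(\sqrt T)=\gamma^{-1}c_0A(f)Y+o(1). \]
For $\sqrt T\leq t\leq T/2$, formula \eqref{eq:Iprime} and the bounds \eqref{eq:sharp} and \eqref{eq:qbound} give
\[ |I'(t)|\leq CY\big(t^{-1/2}T^{-5/2}+t^{-3/2}T^{-3/2}\log T\big), \]
whose integral is $o(T^{-3/2})$. For $T/2\leq t\leq T-r$, the difference $\ell(T)-\ell(t)$ is bounded, so the same bounds give
\[ T^{3/2}|I(T-r)-I(T/2)|\leq C\int_r^\infty Y\rho^{-3/2}\dd\rho+C\int|\xi|e^{-c|\xi|}\dd\xi\leq C(Yr^{-1/2}+1). \]
Put $Z(\xi):=(1+T)^{3/2}z_{T-r}(\xi-\ell(T))$. For $T\geq2r$ we have $Z(\xi)\leq C(1+\xi_+)$, and thus $\int Z(\xi)g_r(\xi+Y)\dd\xi=O(\sqrt r)$. Altogether, for large $T$,
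\begin{equation}\label{eq:smooth}
\gamma\int Z(Y-s)g_r(s)\dd s=c_0A(f)Y+O(Yr^{-1/2}+\sqrt r).
\end{equation}
On the other hand, by \eqref{eq:duhamel} and \eqref{eq:qbound},
\begin{equation}\label{eq:point}
e^{\theta Y}\Phi_Tf(m(T)+Y)=\E[Z(Y-S_r)]+O(r).
\end{equation}

To compare \eqref{eq:smooth} and \eqref{eq:point}, let $B$ be independent of $S$ and uniform on $[0,1)$ if $\G=\Z$, or on $[0,\eps)$ if $\G=\R$. The law of $S_1+v$ has an atom at $0$ and its support generates $\G$. So the local limit theorems of Gnedenko \cite{GK} and Stone \cite{Stone} apply: the densities of $S_r\pm B$ are $g_r+o(r^{-1/2})$ uniformly as $r\to\infty$. By Scheff\'e's lemma, for large $r$ these laws are within $\eps$ of $g_r$ in total variation. Then, by a maximal coupling,
\[ \E[Z(Y-S_r\pm B)]=\int Z(Y-s)g_r(s)\dd s+O(\eps Y+\sqrt r). \]
If $\G=\Z$, then $m(T)+Y\in\Z$ implies $Z(Y-S_r+B)=e^{\theta B}Z(Y-S_r)$, and $\E[e^{\theta B}]=1/\gamma$. If $\G=\R$, then $e^{-\theta\eps}Z(\xi+B)\leq Z(\xi)\leq e^{\theta\eps}Z(\xi-B)$ by \eqref{eq:mono}. In both cases we obtain
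\[ e^{\theta Y}\Phi_Tf(m(T)+Y)=c_0A(f)Y+O(\eps Y+Yr^{-1/2}+r). \]
Choosing $r\geq\eps^{-2}$ large, and then $Y_0\geq r/\eps$, proves the lemma with $C\eps$ in place of $\eps$.
\end{proof}

We say that a sequence $(f,t_j,x_j)$ \emph{approaches} $\xi\in\R$ if $f$ is a $\G$-profile, $t_j\to\infty$, $x_j\in\G$, and $x_j-m(t_j)-s(f)\to\xi$.

\begin{lemma}\label{lem:compare}
If $(f,t_j,x_j)$ approaches $\xi$ and $(f',t_j',x_j')$ approaches $\xi'$, then
\[ \limsup_{j\to\infty}\Phi_{t_j}f(x_j)\leq\max\big(1,e^{\theta(\xi'-\xi)}\big)\liminf_{j\to\infty}\Phi_{t_j'}f'(x_j'). \]
\end{lemma}

\begin{proof}
Passing to subsequences separately, we may assume that both sequences converge. Let $\lambda>\max(1,e^{\theta(\xi'-\xi)})$ and $r>0$. Put
\[ p_j(b):=\Phi_{t_j-r}f(x_j+b),\qquad p_j'(b):=\Phi_{t_j'-r}f'(x_j'+b). \]
With $y=b+vr$, we have $x_j+b-m(t_j-r)\to y+\xi+s(f)$. So by Lemma~\ref{lem:edge}, for $b\in\G$ all limit points of $p_j(b)$ are $(1+o(1))ye^{-\theta(y+\xi)}$ as $y\to\infty$, uniformly in $r$. The same holds for $p_j'$ with $\xi'$. Hence there is $y_0$, independent of $r$, such that for each $b\in\G$ with $b+vr\geq y_0$, we have $p_j(b)\leq\lambda p_j'(b)$ for all large $j$. By \eqref{eq:Phi},
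\[ \Phi_{t_j}f(x_j)-\lambda\Phi_{t_j'}f'(x_j')=\Phi_rp_j(0)-\lambda\Phi_rp_j'(0)\leq L_r(p_j-\lambda p_j')_+(0). \]
By bounded convergence and \eqref{eq:tilt}, the upper limit of the right-hand side is at most
\[ e^{(\kappa-1)r}\proba(vr-R_r<y_0)=\E\big[e^{-\theta S_r}\1_{S_r>-y_0}\big]. \]
This tends to $0$ as $r\to\infty$, because $|S_r|\to\infty$ in probability.
\end{proof}

Since $m$ is continuous and unbounded, every $\xi$ is approached by some sequence. By Lemma~\ref{lem:compare} with $\xi'=\xi$, the limit $w(\xi):=\lim\Phi_{t_j}f(x_j)$ exists and depends only on $\xi$. The same lemma gives
\[ w(\xi')\leq w(\xi)\leq e^{\theta(\xi'-\xi)}w(\xi')\qquad\text{for }\xi\leq\xi'. \]
So $w$ is nonincreasing and Lipschitz. By Lemma~\ref{lem:edge}, $w(\xi)\sim\xi e^{-\theta\xi}$.

In the notation of the last proof, $p_j(b)\to w(\xi+vr+b)$ for each $b\in\G$. By \eqref{eq:Phi} and bounded convergence, $w(\xi)=\Phi_rw(\xi+vr)$. Thus $w(x-vt)$ solves \eqref{eq:ode}. Letting $\xi\to-\infty$ in the same way shows that $w(-\infty)$ is a positive fixed point of $F$, hence equals $1$.

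By construction, the convergence in (iii) is uniform when $x-m(t)$ stays bounded. It is then uniform on $\G$, since $\Phi_tf$ is monotone with values in $[0,1]$. \qed

\section{Proof of Theorem \ref{thm:wave}}
We work on the a.s. event of Proposition~\ref{prop:error} and Lemma~\ref{lem:bulk}, so the constants $C$ may now be random. We first sum the errors.

\begin{lemma}\label{lem:chain}
For all large $n$, all $N\geq n$, all $T\geq\log N$ and all $\xi\in\R$,
\[ \big|\Phi_{T-\log N}u_N-\Phi_{T-\log n}u_n\big|(m(T)+\xi)\leq Cn^{-c}e^{-3\theta\xi/4}. \]
\end{lemma}

\begin{proof}
Let $n_j:=\min(2^jn,N)$. By Proposition~\ref{prop:error} and \eqref{eq:Phi}, the left-hand side is at most
\[ \sum_{j:\,n_j<N}\Phi_{T-\log n_{j+1}}h\big(m(T)+\xi-(v-\beta)\log n_j\big). \]
As $\ell$ is subadditive, $m(T)\geq m(T-s)+vs-\ell(s)$ for $0\leq s\leq T$. So for large $n$, the argument in the $j$th term is at least $m(T-\log n_{j+1})+\xi+\frac\beta2\log n_j$. By Proposition~\ref{prop:ode}(i) and $\Phi_th\leq1$, this term is at most $Ce^{-3\theta\xi/4}n_j^{-3\theta\beta/8}$. Summing over $j$ gives the result.
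\end{proof}

\begin{lemma}\label{lem:An}
The sequence $A_n:=n^{-\theta v}A(u_n)$ converges to some $A_\infty\in(0,\infty)$.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:error} and~\ref{prop:ode}(ii), for large $n$ and $n\leq N\leq2n$,
\[ |A_N-A_n|=N^{-\theta v}\big|A(u_N)-A(\Phi_{\log(N/n)}u_n)\big|\leq N^{-\theta v}n^{\theta(v-\beta)}A(h)\leq Cn^{-\theta\beta}. \]
So $A_n$ converges, and $|A_n-A_\infty|\leq Cn^{-\theta\beta}$. To get $A_\infty>0$, it is thus enough to show that $A_n\geq cn^{-\theta\beta/2}$ along a subsequence.

Let $f:=\frac12\1_{(-\infty,0)}$. By Proposition~\ref{prop:ode}(iii), there are $p\in\N$ and $b\in\G$ such that
\[ b\geq(v-\beta/2)\log2^p\qquad\text{and}\qquad\Phi_{\log2^p}f(b)\geq3/4 . \]
By Lemma~\ref{lem:bulk} applied $p$ times, $\|u_{2^pn}-\Phi_{\log2^p}u_n\|_\infty\leq1/4$ for all $n$ at least some $n_0$. For such $n$, the inequality $u_n\geq f(\cdot-x)$ implies $u_{2^pn}(x+b)\geq1/2$, and hence $u_{2^pn}\geq f(\cdot-x-b)$. Starting from $x_0:=\min_{i\leq n_0}X_i$, we get for $n=2^{pj}n_0$,
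\[ A_n\geq n^{-\theta v}e^{\theta(x_0+jb)}A(f)\geq cn^{-\theta\beta/2}. \qedhere \]
\end{proof}

Fix a large $n$ and let $N\to\infty$. Then $m(\log(N/n))=m(\log N)-v\log n+o(1)$, and $s(u_n)=v\log n+\theta^{-1}\log(c_0A_n)$. We apply Proposition~\ref{prop:ode}(iii) to $u_n$, and Lemma~\ref{lem:chain} with $T=\log N$. For every $b>0$, this gives
\[ \limsup_{N\to\infty}\ \sup_{x\in\G,\ x\geq m(\log N)-b}\Big|u_N(x)-w\Big(x-m(\log N)-\frac1\theta\log(c_0A_n)\Big)\Big|\leq Cn^{-c}e^{3\theta b/4}. \]
Let $n\to\infty$, using Lemma~\ref{lem:An}. Then let $b\to\infty$, using that $u_N$ is monotone and $w(-\infty)=1$. We obtain the convergence of Theorem~\ref{thm:wave} with $\theta A_\infty$ in place of $W$.

It remains to identify $A_\infty$. By Lemma~\ref{lem:chain} with $n$ fixed, and Proposition~\ref{prop:ode}(i) for $u_n$,
\[ \Phi_{T-\log N}u_N(m(T)+\xi)\leq Ce^{-3\theta\xi/4}\qquad\text{for all }N\geq n\text{ and }T\geq\log N . \]
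So \eqref{eq:qbound} applies to the profile $f=u_N(\cdot+v\log N)$ with $T=t+\log N$, uniformly in $N$. Since $A(f)=A_N$, formula \eqref{eq:A} with $b=1/\theta$ yields
\[ \theta A_N=\int(1+\theta y)e^{\theta y}u_N(y+v\log N)\dd y+O\Big(\int_{\log N}^\infty\frac{\log T}{T^{3/2}}\dd T\Big). \]
The first integral equals $\frac1N\sum_{i\leq N}(X_i-v\log N)e^{\theta(X_i-v\log N)}$. Hence $W$ exists and equals $\theta A_\infty$. \qed

\section{Proof of Theorem \ref{thm:dag}}
Take $F(u)=1-(1-u)^k$ and $\Delta=\pm1$. Then $\psi(\lambda)=ke^{\pm\lambda}-1$, so \eqref{eq:theta} holds with $\theta=\pm\theta_\pm$ and $v=\pm1/(1-\theta_\pm)$. By \eqref{eq:step}, Theorem~\ref{thm:wave} and bounded convergence, uniformly in $x\in\Z$,
\[ \proba(\pm D_{n+1}^\pm>x)=\E\Big[F\Big(w\Big(x\mp1\mp d_n^\pm-\frac1\theta\log\frac{c_0W}\theta\Big)\Big)\Big]+o(1). \]
The expectation is a continuous function of $x\mp d_n^\pm$ which decreases from $1$ to $0$. This proves the first claim.

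For the maximum, let $N_i(j):=\#\{l\leq i:D_l^-\geq j\}$. Given the first $i$ vertices, $D_{i+1}^-\geq j+1$ with probability $(N_i(j)/i)^k$. For $i_1\leq i_2$, put
\[ H:=N_{i_2}(j+1)-N_{i_1}(j+1),\qquad\bar H:=\sum_{i_1\leq i<i_2}(N_i(j)/i)^k . \]
Conditioning step by step gives $\E[e^{H-2\bar H}]\leq1$ and $\E[e^{\bar H/2-H}]\leq1$. So by the Borel--Cantelli lemma, a.s. for all large $n$ and all $i_1,i_2,j\leq n$,
\begin{equation}\label{eq:conc}
\bar H/2-5\log n\leq H\leq2\bar H+5\log n .
\end{equation}
Let $j_n:=\lfloor d_n^-\rfloor$, which is eventually nondecreasing and tends to infinity. By Theorem~\ref{thm:wave}, a.s. there is an integer $B\geq0$ such that for all large $n$,
\[ N_i(j_n+B)\leq i/8\ \text{ for all }i\leq n,\qquad N_{\lceil n/2\rceil}(j_n-B)\geq n/4 . \]

\paragraph{Lower bound.}
Let $n_l:=\lceil(1-2^{-l-1})n\rceil$, $p_0:=1/4$ and $p_{l+1}:=2^{-l-5}p_l^k$. Assume that $N_{n_l}(j_n-B+l)\geq p_ln$ and $p_{l+1}\geq n^{-1/2}$. Then $\bar H\geq4p_{l+1}n$ for $(i_1,i_2,j)=(n_l,n_{l+1},j_n-B+l)$. So \eqref{eq:conc} gives $N_{n_{l+1}}(j_n-B+l+1)\geq p_{l+1}n$. Since $\log(1/p_l)=O(k^l)$, this induction reaches $l=\log\log n/\log k-O(1)$.

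\paragraph{Upper bound.}
By \eqref{eq:depth}, there is a deterministic $c>0$ such that, for large $n$, $N_i(j_n)=0$ for all $i\leq n^c$. So by \eqref{eq:conc}, for $j\geq j_n$ the quantity $\pi(j):=\max_{i\leq n}N_i(j)/i$ satisfies
\[ \pi(j+1)\leq2\pi(j)^k+5n^{-c}\log n\leq\max\big(4\pi(j)^k,n^{-c/2}\big). \]
By induction, $\pi(j_n+B+l)\leq\max(2^{-k^l}/4,n^{-c/2})$. Hence $\pi(j)\leq n^{-c/2}$ for some $j=j_n+\log\log n/\log k+O(1)$.

We finally show that only boundedly many further levels are occupied. Fix $j\leq n$, and let $\mathcal E_i$ be the event that $N_{i'}(j)\leq n^{-c/2}i'$ for all $i'\leq i$. As $k\geq2$,
\[ \E[N_i(j+l+1);\mathcal E_i]\leq n^{-c/2}\sum_{i'<i}\frac{\E[N_{i'}(j+l);\mathcal E_{i'}]}{i'} . \]
So $\E[N_i(j+l);\mathcal E_i]\leq in^{-cl/2}$, which is at most $n^{-3}$ for $l=\lceil8/c\rceil$. By a union bound over $j$ and the Borel--Cantelli lemma, a.s. for large $n$, the inequality $\pi(j)\leq n^{-c/2}$ implies $N_n(j+l)=0$. \qed

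\section{Proof of Theorem \ref{thm:stable}}
We first describe the urn at time $\eta n$, when the balls of colour of order $a_n$ are still rare.

\begin{lemma}\label{lem:linear}
Let $x_1,\dots,x_d>0$. As $n\to\infty$ and then $\eta\to0$, the vector $(\eta^{1-\kappa}u_{\lfloor\eta n\rfloor}(a_nx_j))_{j\leq d}$ converges in law to $(\Sigma(x_j))_{j\leq d}$.
\end{lemma}

\begin{proof}
Let $b:=n^{(\kappa-1)/\kappa}$, so that $(i/b)^\kappa=i\,(i/n)^{\kappa-1}$. Fix $0<\eps<\frac12\min_jx_j$ and $M>1$. We count a ball among its own ancestors. Call a ball $l$ \emph{big} if $|\Delta_l|>a_n/(\log n)^2$. By \eqref{eq:RV} this has probability $p_n=b^{-1+o(1)}$. By \eqref{eq:depth}, with high probability each of the first $n$ colours is, up to $O(a_n/\log n)$, the sum of the steps of its big ancestors.

Call $l$ a \emph{founder} if $b/M\leq l\leq Mb$ and $\Delta_l>2\eps a_n$. Its \emph{family} consists of the balls whose last big ancestor is $l$. Let $N_l(i)$ be the size of this family at time $i$.

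\emph{Step 1: only the families matter.}
When there are $i$ balls, each is drawn with probability at most $\kappa/i$. So given the first $l$ steps, the mean number of descendants of $l$ at time $i$ is at most $C(i/l)^\kappa$. This has two consequences for $i\leq n$.
\begin{enumerate}
\item[(a)] For fixed $s>0$, the mean number of balls at time $i$ which descend from some $l\geq sb$ with $\Delta_l>\eps a_n/2$ is at most $Cs^{1-\kappa}(i/b)^\kappa$.
\item[(b)] Let $b':=b^{1-1/(2\kappa)}$. The mean number of balls at time $i$ with two big ancestors of index at least $b'$ is at most $Cp_n^2\log n\sum_{l\geq b'}(i/l)^\kappa=o((i/b)^\kappa)$.
\end{enumerate}
With high probability no ball before $b'$ is big. Then by (b), with high probability no founder has another big ancestor, so every ball in the family of $l$ has colour $\Delta_l+o(a_n)$.

Except with probability $C/M+o(1)$, no $l<b/M$ has $\Delta_l>\eps a_n/2$. Outside all these exceptional events, (a) and (b) bound the mean of $u_i(\eps a_n)$ by $CM^{\kappa-1}(i/n)^{\kappa-1}$. As $M$ is arbitrary, this gives two facts. First, for fixed $M'$, the number of balls above $\eps a_n$ at time $\lfloor M'b\rfloor$ is tight. Second,
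\begin{equation}\label{eq:small}
\sum_{i\leq\eta n}\frac{u_i(\eps a_n)}i\longrightarrow0\quad\text{in probability, as }n\to\infty\text{ and then }\eta\to0 .
\end{equation}
Outside the same events, by (a) with $s=M$ and (b), the balls which are in no family contribute at most $CM^{1-\kappa}+o(1)$ to the mean of $\eta^{1-\kappa}u_{\lfloor\eta n\rfloor}(a_nx_j)$.

Since $\kappa>1$, it is therefore enough to prove the following for fixed $M$. The points
\begin{equation}\label{eq:points}
\big(l/b,\ \Delta_l/a_n,\ (l/i)^\kappa N_l(i)\big),\qquad l\text{ a founder},
\end{equation}
taken at $i=\lfloor\eta n\rfloor$, converge in law to the points $(\Gamma_j,Z_j,E_j)$ with $1/M\leq\Gamma_j\leq M$ and $Z_j>2\eps$.

\emph{Step 2: growth of the families.}
By concavity and \eqref{eq:F}, the ball of rank $r$ among $i$ balls is drawn with probability at least
\[ \frac{F(2r/i)-F(r/i)}{r}\geq\frac{\kappa-Cr/i}{i}. \]
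Write $\rho_l(i)N_l(i)$ for the conditional probability that ball $i+1$ joins the family of $l$. With high probability, for all founders $l$ and all $l\leq i\leq n$,
\begin{equation}\label{eq:rho}
(1-p_n)\big(\kappa-Cu_i(\eps a_n)\big)\leq i\rho_l(i)\leq\kappa .
\end{equation}

Let $i_0:=\lfloor M'b\rfloor$ with $M'>M$. By the tightness in Step 1, $i\rho_l(i)\to\kappa$ in probability, uniformly for $l\leq i\leq i_0$. Each step creates at most one founder or enlarges at most one family. So up to time $i_0$, the pairs $(l/b,\Delta_l/a_n)$ converge to the Poisson points $(\Gamma_j,Z_j)$, and jointly the families, in the time scale $\log i$, converge to independent Yule processes of rate $\kappa$. Such a process, multiplied by $e^{-\kappa t}$, tends to a standard exponential variable. Hence \eqref{eq:points} has the desired limit at $i=i_0$, as $n\to\infty$ and then $M'\to\infty$. In particular $N_l(i_0)\to\infty$ in probability.

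For $i\geq i_0$, let $\Pi(i):=\prod_{i_0\leq j<i}(1+\rho_l(j))$. Then $Y(i):=N_l(i)/\Pi(i)$ is a martingale, whose increments have conditional variance at most
\[ \frac{\rho_l(i)N_l(i)}{\Pi(i+1)^2}\leq Y(i)\Big(\frac1{\Pi(i)}-\frac1{\Pi(i+1)}\Big). \]
Until $Y$ exceeds $2N_l(i_0)$, these variances sum to at most $2N_l(i_0)$. By Doob's inequality, for $0<\delta<1$ the conditional probability that $|Y(i)/N_l(i_0)-1|$ ever exceeds $\delta$ is at most $2/(\delta^2N_l(i_0))$. Finally, by \eqref{eq:small}, \eqref{eq:rho} and $p_n\log n\to0$, the product $\Pi(\lfloor\eta n\rfloor)(i_0/\eta n)^\kappa$ tends to $1$ in probability as $n\to\infty$ and then $\eta\to0$. So the limit of \eqref{eq:points} at $i=\lfloor\eta n\rfloor$ is the same as at $i=i_0$.
\end{proof}

After time $\eta n$ we can use the differential equation. Fix $\eta$ and let $t:=\log(1/\eta)$. By Lemma~\ref{lem:bulk}, a.s. $\|u_n-\Phi_tu_{\lfloor\eta n\rfloor}\|_\infty\to0$. Let $\phi_t$ be the flow of $y'=F(y)-y$, which is the action of $\Phi_t$ on constants. For nonincreasing $f:\R\to[0,1]$ and $y>0$, we have $f\leq f(x-y)+\1_{(-\infty,x-y)}$ and $f(x+y)\leq f+\1_{(x+y,\infty)}$. So by \eqref{eq:Phi},
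\[ \phi_t(f(x+y))-e^{(\kappa-1)t}\proba(|R_t|>y)\leq\Phi_tf(x)\leq\phi_t(f(x-y))+e^{(\kappa-1)t}\proba(|R_t|>y). \]
Thus for $0<\delta<x$, a.s. as $n\to\infty$,
\[ \phi_t\big(u_{\lfloor\eta n\rfloor}(a_n(x+\delta))\big)-o(1)\leq u_n(a_nx)\leq\phi_t\big(u_{\lfloor\eta n\rfloor}(a_n(x-\delta))\big)+o(1). \]
Since $\phi_t(\varphi(s))=\varphi(e^{(\kappa-1)t}s)$ and $\varphi(s)\sim s$, we have $\phi_t(\eta^{\kappa-1}s)\to\varphi(s)$ locally uniformly as $\eta\to0$. By Lemma~\ref{lem:linear}, the two bounds converge in law to $\varphi(\Sigma(x+\delta))$ and $\varphi(\Sigma(x-\delta))$, jointly over finitely many $x$. As $\Sigma$ is a.s. continuous at each fixed $x$, letting $\delta\to0$ proves Theorem~\ref{thm:stable}. \qed

\end{document}
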